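\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,amsmath,xcolor,enumitem,hyperref}
\usepackage[noabbrev,capitalise,nameinlink]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Ech}{\mathrm{Ech}}
\newcommand{\Red}{\mathrm{Red}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Row}{\mathrm{Row}}
\newcommand{\da}{\downarrow}
\newcommand{\ua}{\uparrow}
\newcommand{\ts}{\mathsf{t}}
\newcommand{\dfn}[1]{\textcolor{blue}{\emph{#1}}}

\title[Echelonmotion Beyond Modular Lattices]{Echelonmotion and Dilworth's Covering Theorem Beyond Modular Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
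Defant proved that echelonmotion on a finite modular lattice sends each element with $k$ lower covers to an element with $k$ upper covers, giving a bijective proof of Dilworth's covering theorem. We relax the hypothesis of modularity.
\begin{itemize}
\item We extend this bijection to every finite lattice that omits four particular sublattices, by replacing the Cartan matrix with a matrix that lies in the same Bruhat cell in the modular case. This is best possible: no larger class closed under taking sublattices satisfies Dilworth's theorem.
\item We prove Defant's statement, with the Cartan matrix unchanged, for a subclass that contains all modular and all semidistributive lattices and is closed under subdirect products and interval doubling.
\item We show by an example that the unchanged statement fails on the full class.
\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}
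All lattices in this article are finite. Dilworth's covering theorem \cite{Dilworth} says that, for each $k$, a modular lattice has as many elements with $k$ lower covers as elements with $k$ upper covers. Ganter and Rival \cite{GR} found a short proof, and Reuter \cite{Reuter} and Kung \cite{Kung} obtained refinements and generalizations. Let us say that a bijection from a lattice to itself is a \dfn{Dilworth bijection} if, for each $k$, it sends the elements with $k$ lower covers to the elements with $k$ upper covers.

Defant \cite[Theorem~2.1]{Defant} recently proved that on a modular lattice, \emph{echelonmotion} with respect to any linear extension is a Dilworth bijection. This map originates in work of Kl\'asz, Marczinzik, and Thomas \cite{KMT}, and the statement had been conjectured by Defant, Jiang, Marczinzik, Segovia, Speyer, Thomas, and Williams \cite{DJ}. The latter authors also showed that on a semidistributive lattice, echelonmotion is Barnard's rowmotion \cite{Barnard}, which is again a Dilworth bijection. Only the distributive lattices belong to both families.

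We look for a common generalization. Four lattices with six or seven elements violate Dilworth's theorem, and we show that they are the only obstructions: a lattice that contains none of them as a sublattice has a Dilworth bijection for each linear extension, and this bijection is echelonmotion in the modular and semidistributive cases. We then ask when echelonmotion itself is a Dilworth bijection.

\subsection{Notation and Terminology}
The symbol $\mathbf 1_{\mathrm P}$ is $1$ if $\mathrm P$ holds and $0$ otherwise. For an element $x$ of a lattice $L$, we write $\Cov^\da(x)$ and $\Cov^\ua(x)$ for its sets of lower and upper covers, and we put
\[x_\da=\bigwedge(\{x\}\cup\Cov^\da(x))\qquad\text{and}\qquad x^\ua=\bigvee(\{x\}\cup\Cov^\ua(x)).\]
An \dfn{edge} is a two-element interval. We write $[a,b]\nearrow[c,d]$ if $a=b\wedge c$ and $d=b\vee c$. This relation is transitive, and the equivalence relation it generates is \dfn{projectivity}. A lattice is \dfn{semidistributive} if it and its dual satisfy $a\wedge b=a\wedge z\Rightarrow a\wedge(b\vee z)=a\wedge b$.

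We use the following standard facts \cite{Gratzer,Stanley}.
\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item The M\"obius function satisfies $\mu(c,d)=\sum_S(-1)^{|S|}$, where $S$ ranges over the sets of atoms of $[c,d]$ with join $d$, and dually. In a geometric lattice, $\mu(\hat0,\hat1)\neq0$.
\item A lattice is modular if and only if it and its dual are semimodular. In a modular lattice, projective intervals are isomorphic, and comparable elements with a common complement are equal.
\item A complemented modular lattice is geometric, and its intervals are complemented. It is a direct product of simple lattices, so every surjective homomorphism from it is, up to isomorphism, the projection onto a direct factor.
\item A surjective lattice homomorphism $\pi$ maps $[c,d]$ onto $[\pi(c),\pi(d)]$ and preserves projectivity. If the join of two congruences collapses an edge, then one of the two collapses it.
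\end{enumerate}

\subsection{Outline}
\begin{itemize}[leftmargin=*]
\item \cref{sec:bibalanced} introduces \emph{bibalanced} lattices, which are those omitting the four sublattices. Each interval $[x_\da,x]$ in such a lattice has a canonical complemented modular quotient (\cref{prop:cell}).
\item \cref{sec:reduced} extends Defant's theorem to all bibalanced lattices (\cref{thm:main}). It follows that a lattice is bibalanced if and only if all of its sublattices satisfy Dilworth's theorem (\cref{cor:optimal}).
\item \cref{sec:tame} proves that echelonmotion itself is a Dilworth bijection on a large class of bibalanced lattices (\cref{thm:tame,prop:closure}), but not on all of them (\cref{thm:counter}).
\end{itemize}

\section{Bibalanced Lattices}\label{sec:bibalanced}
\subsection{Forbidden Sublattices}
We call a lattice \dfn{bibalanced} if all of its elements $a,b,z$ satisfy the two dual laws
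\begin{align}
a\wedge b=(a\vee b)\wedge z\quad&\Longrightarrow\quad a\wedge(b\vee z)=a\wedge b,\label{eq:B}\\
a\vee b=(a\wedge b)\vee z\quad&\Longrightarrow\quad a\vee(b\wedge z)=a\vee b.\label{eq:Bd}
\end{align}
The law \eqref{eq:B} comes from the theory of Goldie dimension, where it is imposed on elements meeting in $\hat0$ to define \emph{balanced} lattices \cite{Zolotarev}. Stocka \cite{Stocka} studies the dual notion. Consider the following families of subsets of $\{1,2,3\}$, ordered by inclusion:
\[F_6=\{\varnothing,1,2,3,12,123\}\qquad\text{and}\qquad F_7=\{\varnothing,1,2,3,12,23,123\}.\]
Forbidden sublattices of this kind are familiar in the literature on balanced lattices, and we do not claim the next lemma as new.

\begin{lemma}\label{lem:forbidden}
A lattice is bibalanced if and only if it has no sublattice isomorphic to $F_6$, $F_7$, or one of their duals.
\end{lemma}
\begin{proof}
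Both $F_6$ and $F_7$ violate \eqref{eq:B} with $(a,b,z)=(2,1,3)$. Conversely, suppose $c=a\wedge b=(a\vee b)\wedge z$ and $a\wedge(b\vee z)\neq c$. Keeping $c$ and $z$ fixed, choose such a pair $(a,b)$ with $|[c,a]|+|[c,b]|$ minimal. The pair $(a\wedge(b\vee z),b)$ is also a counterexample, so $c<a\leq b\vee z$. This forces $b>c$ and $z>c$. Let $b'=b\wedge(a\vee z)$.

If $b'\neq c$, then $(b',a)$ is a counterexample, so $b'=b$ and $a\vee z=b\vee z$. In this case, $1\mapsto b$, $2\mapsto a$, $3\mapsto z$ extends to a homomorphism from $F_6$. If $b'=c$, then $1\mapsto b$, $2\mapsto(a\vee b)\wedge(a\vee z)$, $3\mapsto z$ extends to a homomorphism from $F_7$. Every element of $F_6$ or $F_7$ is a join of atoms, so a noninjective homomorphism would send some atom to $c$. Hence, our homomorphism is injective. The dual argument applies to \eqref{eq:Bd}.
\end{proof}

\begin{lemma}\label{lem:HSP}
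Modular lattices and semidistributive lattices are bibalanced. Sublattices, direct products, and quotients of bibalanced lattices are bibalanced.
\end{lemma}
\begin{proof}
Neither $F_6$ nor $F_7$ is modular or semidistributive. The laws clearly pass to sublattices and products. Suppose three elements of a quotient satisfy the hypothesis of \eqref{eq:B}, with common meet $\bar c$. Let $c$ be the largest preimage of $\bar c$, and choose preimages $a,b,z\geq c$ of the three elements. Then $a\wedge b=(a\vee b)\wedge z=c$, so $a\wedge(b\vee z)=c$. Thus, the quotient satisfies \eqref{eq:B}, and dually \eqref{eq:Bd}.
\end{proof}

\subsection{Cells}
A \dfn{cell} is an interval $[c,d]$ such that $d$ is the join of the atoms of $[c,d]$. We allow $c=d$.

\begin{proposition}\label{prop:cell}
An interval $I=[c,d]$ of a bibalanced lattice is a cell if and only if $c$ is the meet of its coatoms. In that case, two elements of $I$ lie above the same atoms if and only if they lie below the same coatoms. This equivalence relation is a congruence of $I$, and the quotient $K(I)$ is a complemented modular lattice.
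\end{proposition}
\begin{proof}
Let $I$ be a cell. For $u\in I$, let $\alpha(u)$ be the join of the atoms of $I$ below $u$, and let $\beta(u)$ be the meet of the coatoms of $I$ above $u$. If $a,b$ are atoms with $a\not\leq u$ and $b\not\leq u\vee a$, then $a\wedge u=(a\vee u)\wedge b=c$, so \eqref{eq:B} gives $a\not\leq u\vee b$. This is the matroid exchange axiom, so $\alpha(I)$ is a geometric lattice with the same joins as $I$. Each atom $a$ has a complement in $\alpha(I)$, and a coatom of $I$ above that complement is not above $a$. Hence, the meet of the coatoms is $c$. By duality, the converse holds, and $\beta(I)$ is the dual of a geometric lattice.

Given $u\in I$, let $q$ be a complement of $\alpha(u)$ in $\alpha(I)$. Then $\alpha(u)\vee q=d$ and $u\wedge q=c$. Suppose a coatom $h$ is above $\alpha(u)$ but not above $u$. Then $h\vee u=(h\wedge u)\vee q=d$, so \eqref{eq:Bd} gives $d=h\vee(u\wedge q)=h$, which is absurd. Therefore, $\beta(u)=\beta(\alpha(u))$, and dually $\alpha(u)=\alpha(\beta(u))$. This shows that $\alpha$ and $\beta$ have the same fibers. The fibers of $\alpha$ respect meets and those of $\beta$ respect joins, so they form a congruence. The quotient is isomorphic to both $\alpha(I)$ and $\beta(I)$, so it is complemented and, by (F2), modular.
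\end{proof}

We record some consequences, writing $\bar u$ for the image of $u$ in $K(I)$. The congruence class of $u$ is $[\alpha(u),\beta(u)]$, and the classes of $c$ and $d$ are singletons. The atoms (respectively, coatoms) of $I$ correspond bijectively to those of $K(I)$. Two elements are complementary in $I$ if and only if their images are complementary in $K(I)$. Since $u$ and $\alpha(u)$ have a common complement, (F2) shows that
\begin{equation}\label{eq:factor}
\text{every homomorphism from $I$ to a modular lattice factors through $K(I)$.}
\end{equation}

A \dfn{lower face} of $I$ is a cell $[c,p]\subseteq I$, and an \dfn{upper face} is a cell $[q,d]\subseteq I$. The relevant elements $p$ and $q$ are exactly the least and the greatest elements of the classes, so the faces of either kind are indexed by $K(I)$. Restricting the quotient map gives
\[K([c,p])=[\hat0,\bar p]\qquad\text{and}\qquad K([q,d])=[\bar q,\hat1].\]
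Every cell $[c,d]$ is an upper face of the cell $[d_\da,d]$ and a lower face of the cell $[c,c^\ua]$.

The following lemma is classical.

\begin{lemma}\label{lem:complement}
A complemented modular lattice $K$ has as many atoms as coatoms, and the matrix $(\mathbf 1_{p\text{ is a complement of }q})_{p,q\in K}$ is invertible.
\end{lemma}
\begin{proof}
Let $r$ be the rank of $K$, and let $K_i$ be the set of elements of rank $i$. The matrix $N$ with entries $N_{p,q}=\mathbf 1_{p\wedge q=\hat0}=\sum_{s\leq p,\,s\leq q}\mu(\hat0,s)$ has determinant $\prod_s\mu(\hat0,s)\neq0$. Its $(p,q)$-entry vanishes when the ranks of $p$ and $q$ sum to more than $r$, so $|K_r|+\cdots+|K_{r-i}|\leq|K_0|+\cdots+|K_i|$. The dual lattice gives the reverse inequality, so $|K_i|=|K_{r-i}|$ for all $i$. Thus, $N$ is block antitriangular with square blocks indexed by $K_i\times K_{r-i}$, and these blocks must be invertible. The matrix in the statement is their direct sum.
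\end{proof}

\section{Reduced Echelonmotion on Bibalanced Lattices}\label{sec:reduced}
Fix a linear extension $\sigma$ of a lattice $L$. Our matrices are complex, with rows and columns indexed by $L$ and listed in the order $\sigma$. Each invertible matrix $M$ has a Bruhat factorization $UPV$, where $U$ and $V$ are invertible and upper-triangular and $P$ is a uniquely determined permutation matrix. Define a bijection $\Br_\sigma(M)\colon L\to L$ by sending $x$ to $y$ when $P_{y,x}=1$. \dfn{Echelonmotion} is $\Ech_\sigma=\Br_\sigma(W)$, where $W$ is the \dfn{Cartan matrix}, with entries $W_{y,x}=\mathbf 1_{x\leq y}$.

Now let $L$ be bibalanced. A lower face $[c,p]$ and an upper face $[q,d]$ of a cell $[c,d]$ are \dfn{opposite} if $p$ and $q$ are complementary in $[c,d]$. For cells $I$ and $I'$, write $I\leadsto I'$ if one can reach $I'$ from $I$ by a possibly empty sequence of moves, each of which passes from a lower face of some cell to an opposite upper face. Santocanale \cite{Santocanale} studied a similar relation on the edges of semidistributive lattices. Since $[\hat0,\bar p]\nearrow[\bar q,\hat1]$ in the modular lattice $K([c,d])$, we have
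\begin{equation}\label{eq:leads}
I\leadsto I'\quad\Longrightarrow\quad I\nearrow I'\ \text{ and }\ K(I)\cong K(I').
\end{equation}
Define the matrix $\Lambda$ by
\[\Lambda_{y,x}=\mathbf 1_{[x_\da,x]\leadsto[y,y^\ua]}.\]

The following theorem is our main result. Its modular case contains \cite[Theorem~2.1]{Defant}.

\begin{theorem}\label{thm:main}
Let $\sigma$ be a linear extension of a bibalanced lattice $L$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The matrix $\Lambda$ is invertible, so we can define \dfn{reduced echelonmotion} to be $\Red_\sigma=\Br_\sigma(\Lambda)$.
\item If $y=\Red_\sigma(x)$, then $K([y,y^\ua])\cong K([x_\da,x])$. In particular,
\[|\Cov^\ua(\Red_\sigma(x))|=|\Cov^\da(x)|\qquad\text{for all }x\in L.\]
\item If $L$ is modular or semidistributive, then $\Red_\sigma=\Ech_\sigma$.
\end{enumerate}
\end{theorem}

The hypothesis cannot be weakened within classes that are closed under taking sublattices.

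\begin{corollary}\label{cor:optimal}
The following are equivalent for a lattice $L$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item No sublattice of $L$ is isomorphic to $F_6$, $F_7$, or one of their duals.
\item Every sublattice of $L$ has a Dilworth bijection $f$ such that $[x_\da,x]\nearrow[f(x),f(x)^\ua]$ for all $x$.
\item Every sublattice of $L$ satisfies the conclusion of Dilworth's covering theorem.
\item Every sublattice of $L$ has equally many join-irreducible and meet-irreducible elements.
\end{enumerate}
In \textup{(ii)}, covers are taken in the sublattice.
\end{corollary}
\begin{proof}
If (i) holds, then every sublattice is bibalanced. A nonzero term in the determinant of its matrix $\Lambda$ gives a bijection $f$ with $[x_\da,x]\leadsto[f(x),f(x)^\ua]$ for all $x$. By \eqref{eq:leads} and \cref{lem:complement}, this proves (ii). The implications (ii)$\Rightarrow$(iii)$\Rightarrow$(iv) are immediate. Finally, each of $F_6$ and $F_7$ has three join-irreducible and four meet-irreducible elements, so (iv) implies (i).
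\end{proof}

We first isolate the conjugation argument from Defant's proof \cite{Defant}.

\begin{lemma}\label{lem:conjugate}
Suppose $AM=MB$, where $M$ is invertible and $A$ and $B$ are upper-triangular. If $\Br_\sigma(M)$ sends $x$ to $y$, then $A_{y,y}=B_{x,x}$.
\end{lemma}
\begin{proof}
With $M=UPV$ as above, we have $(U^{-1}AU)P=P(VBV^{-1})$. The $(y,x)$-entries of the two sides are $A_{y,y}$ and $B_{x,x}$.
\end{proof}

To invert $\Lambda$, we study a space of functions that can be parametrized both from below and from above. A complex-valued function $\phi$ on the cells of $L$ is \dfn{harmonic at} a cell $[c,d]$ if every upper face $[q,d]$ satisfies
\begin{equation}\label{eq:harmonic}
\phi[q,d]=\sum_{[c,p]\text{ opposite to }[q,d]}\phi[c,p].
\end{equation}
It is \dfn{harmonic} if it is harmonic at every cell. Note that \eqref{eq:harmonic} is trivial when $q=c$ and that otherwise every $p$ in the sum satisfies $p<d$.

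\begin{lemma}\label{lem:extend}
Every assignment of values to the cells $[x_\da,x]$, for $x\in L$, extends uniquely to a harmonic function.
\end{lemma}
\begin{proof}
By recursion on $d$, there is a unique extension $\phi$ that is harmonic at all cells of the form $[d_\da,d]$. We must show that $\phi$ is harmonic at every other cell. Fix $d$, and assume by induction that $\phi$ is harmonic at all cells whose top is less than $d$.

Put $e=d_\da$ and $K=K([e,d])$, and let bars denote images in $K$. For $s\leq t$ in $K$, let $\Phi(s,t)$ be the sum of $\phi[e,r]$ over the lower faces $[e,r]$ of $[e,d]$ such that $\bar r$ is a complement of $s$ in $[\hat0,t]$. Suppose $s'\leq s\leq t$. By modularity, $\bar r$ is a complement of $s$ in $[\hat0,t]$ if and only if $\bar r\wedge s'=\hat0$ and $\bar r\vee s'$ is a complement of $s$ in $[s',t]$. Therefore,
\begin{equation}\label{eq:Phi}
\Phi(s,t)=\sum_{t'\text{ a complement of }s\text{ in }[s',t]}\Phi(s',t').
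\end{equation}

By \eqref{eq:factor}, each cell $I=[c,p]\subseteq[e,d]$ comes with a surjection $K(I)\to[\bar c,\bar p]$. Call $I$ \emph{faithful} if this map is an isomorphism. The cell $[e,d]$ is faithful, and so is every face of a faithful cell. We claim that
\begin{equation}\label{eq:claim}
\phi[c,p]=\Phi(\bar c,\bar p)\qquad\text{for every faithful cell }I=[c,p].
\end{equation}
This is trivial if $c=e$, and it is the defining recursion if $p=d$. Assume $c>e$ and $p<d$, and proceed by induction on $c$.

Choose a lower face $[e,r]$ such that $\bar r$ is a complement of $\bar c$ in $[\hat0,\bar p]$. Since $r$ is the least element of its class, we have $r\leq p$; since $\bar c\neq\hat0$, we have $r<p$. The element $r\vee c$ of $I$ has the same image as $p$, so faithfulness gives $r\vee c=p$. Choose a lower cover $h$ of $p$ with $r\leq h$, and let $c'=c\wedge h$. Then $e\leq c'<c$. As $c'$ is a meet of lower covers of $p$, the interval $J=[c',p]$ is a cell, and $I$ is one of its upper faces.

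By (F3), we can write $K(J)=[\bar c',\bar p]\times K'$ so that the surjection $K(J)\to[\bar c',\bar p]$ is the first projection. Because $I$ is faithful, the class of $c$ in $K(J)$ is $(\bar c,\hat1)$. Its complements are the pairs $(t',\hat0)$ with $t'$ a complement of $\bar c$ in $[\bar c',\bar p]$. The lower face of $J$ indexed by $(t',\hat0)$ is faithful and has bottom $c'<c$, so $\phi$ takes the value $\Phi(\bar c',t')$ on it. Since $p<d$, we know that $\phi$ is harmonic at $J$. Hence, \eqref{eq:harmonic} and \eqref{eq:Phi} give $\phi(I)=\Phi(\bar c,\bar p)$, which proves \eqref{eq:claim}.

Finally, every cell $[c,d]$ is an upper face of $[e,d]$, so it and its faces are faithful. By \eqref{eq:claim}, the relation \eqref{eq:harmonic} is the case $(s',s,t)=(\bar c,\bar q,\hat1)$ of \eqref{eq:Phi}.
\end{proof}

Let $\phi_x$ be the harmonic function that is $1$ on $[x_\da,x]$ and $0$ on $[w_\da,w]$ for all $w\neq x$.

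\begin{lemma}\label{lem:zero-one}
For every cell $I$, we have $\phi_x(I)=\mathbf 1_{[x_\da,x]\leadsto I}$.
\end{lemma}
\begin{proof}
The recursion defining $\phi_x$ shows that its values are nonnegative integers and that $\phi_x(I)>0$ implies $[x_\da,x]\leadsto I$. The converse implication follows from \eqref{eq:harmonic} and nonnegativity. By \eqref{eq:leads}, $\phi_x[c,p]>0$ forces $p=c\vee x$. Thus, at most one summand in \eqref{eq:harmonic} is nonzero, and the recursion never produces a value larger than $1$.
\end{proof}

\begin{lemma}\label{lem:upward}
For every cell $[c,p]$, there are scalars $\gamma_y$ such that $\phi[c,p]=\sum_{y\geq c}\gamma_y\,\phi[y,y^\ua]$ for all harmonic functions $\phi$.
\end{lemma}
\begin{proof}
By \cref{lem:complement}, we can solve the relations \eqref{eq:harmonic} at the cell $[c,c^\ua]$ for the values on its lower faces. This writes $\phi[c,p]$ as a fixed linear combination of $\phi[c,c^\ua]$ and values $\phi[q,c^\ua]$ with $q>c$. Now use downward induction on $c$.
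\end{proof}

\begin{proof}[Proof of \cref{thm:main}]
(a) By \cref{lem:zero-one}, we have $\Lambda_{y,x}=\phi_x[y,y^\ua]$. If $\Lambda v=0$, then the harmonic function $\sum_xv_x\phi_x$ vanishes on every cell $[y,y^\ua]$. By \cref{lem:upward}, it vanishes everywhere. Its value on $[x_\da,x]$ is $v_x$, so $v=0$.

(b) Assign distinct numbers to the isomorphism types of complemented modular lattices. Let $A$ and $B$ be the diagonal matrices in which $A_{y,y}$ and $B_{x,x}$ are the numbers assigned to $K([y,y^\ua])$ and $K([x_\da,x])$. Then $A\Lambda=\Lambda B$ by \eqref{eq:leads}, so \cref{lem:conjugate} gives the isomorphism. This common lattice has $|\Cov^\ua(y)|$ atoms and $|\Cov^\da(x)|$ coatoms, and these numbers agree by \cref{lem:complement}.

(c) Suppose $L$ is modular, so that each cell is a complemented modular lattice. Borrowing a device from \cite[Section~3]{DJ}, let $V_{s,x}=\mu(x_\da,s)$ if $s\in[x_\da,x]$, and let $V_{s,x}=0$ otherwise. The matrix $V$ is upper-triangular, and it is invertible by (F1). We claim that
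\begin{equation}\label{eq:WV}
(WV)_{z,x}=\mathbf 1_{z\wedge x=x_\da}=\sum_{\text{cells }[z,t]}\phi_x[z,t].
\end{equation}
The first equality is the defining property of $\mu$. By \eqref{eq:leads}, only $t=z\vee x$ can contribute to the sum, and only when $z\wedge x=x_\da$. Conversely, assume $z\wedge x=x_\da$, and let $w\lessdot w'$ be a step in a saturated chain from $x_\da$ to $z$. The intervals $[w,w\vee x]$ and $[w',w'\vee x]$ are isomorphic to $[x_\da,x]$, so they are cells. Since $w'\wedge(w\vee x)=w$, they are opposite faces of the cell $[w,w'\vee x]$. Hence, $[x_\da,x]\leadsto[z,z\vee x]$, which proves \eqref{eq:WV}.

By \eqref{eq:WV} and \cref{lem:upward}, row $z$ of $WV$ is a linear combination of the rows $y\geq z$ of $\Lambda$. Thus, $WV=U\Lambda$ for an upper-triangular matrix $U$, which must be invertible. It follows that $\Br_\sigma(W)=\Br_\sigma(\Lambda)$.

Now suppose $L$ is semidistributive. Rowmotion is the bijection that sends $x$ to the greatest element $\Row(x)$ of $\{z:z\wedge x=x_\da\}$ \cite{DW}, and $\Ech_\sigma=\Row$ by \cite{DJ}. By \eqref{eq:leads}, $\Lambda_{y,x}\neq0$ implies $y\leq\Row(x)$. Thus, $\Lambda$ is an upper-triangular matrix times the permutation matrix of $\Row$, so $\Red_\sigma=\Row$.
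\end{proof}

\begin{example}\label{exam:small}
Let $L$ have the three maximal chains $\hat0<a<a'<\hat1$, $\hat0<b<\hat1$, and $\hat0<c<\hat1$. It is bibalanced, but it is neither modular nor semidistributive. The whole lattice is a cell, and $K(L)$ is obtained by identifying $a$ with $a'$. The matrix $\Lambda$ has $1$'s in positions $(\hat1,\hat0)$, $(\hat0,\hat1)$, and $(a,a')$. Its other nonzero entries lie in the block
\[\begin{pmatrix}0&1&1\\1&0&1\\1&1&0\end{pmatrix}\]
with rows $a',b,c$ and columns $a,b,c$. For the linear extension $\hat0,a,a',b,c,\hat1$, reduced echelonmotion has cycles $(\hat0\ \hat1)(a\ c\ a')(b)$.
\end{example}

\section{Echelonmotion on Tame Lattices}\label{sec:tame}
\subsection{The Covering Identity}
We now return to the Cartan matrix. The idea is to let each edge behave either as in a modular lattice or as in a semidistributive one.

An edge $E$ of $L$ is \dfn{modular} if there is a surjective homomorphism $\pi\colon L\to L'$ such that every interval of $L'$ projective to $\pi(E)$ is an edge. It is \dfn{semidistributive} if there are a join-irreducible element $j$ and a meet-irreducible element $m$ such that $[j_\da,j]\nearrow E\nearrow[m,m^\ua]$ and
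\begin{equation}\label{eq:jm}
\{z:z\wedge j=j_\da\}=[j_\da,m],\qquad\{z:z\vee m=m^\ua\}=[j,m^\ua].
\end{equation}
A lattice is \dfn{tame} if it is bibalanced and each of its edges is modular or semidistributive. A lattice has \dfn{breadth at most $2$} if among any three elements, one is below the join of the other two. This condition is self-dual, and planar lattices satisfy it.

\begin{theorem}\label{thm:tame}
Let $L$ be a tame lattice or a bibalanced lattice of breadth at most $2$. For every linear extension $\sigma$ and every $x\in L$, we have
\[|\Cov^\ua(\Ech_\sigma(x))|=|\Cov^\da(x)|.\]
\end{theorem}

Together with \cref{cor:optimal}, this gives an exact answer in breadth at most $2$: all echelonmotion maps on all sublattices are Dilworth bijections if and only if the lattice is bibalanced.

The next proposition shows that tame lattices are plentiful. Recall that Day's \dfn{doubling} \cite{Day} of an interval $I$ of $L$ is the lattice $L[I]$ obtained by replacing $I$ with $I\times\{0<1\}$. The lattice in \cref{exam:small} is a doubling of a modular lattice.

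\begin{proposition}\label{prop:closure}
The class of tame lattices contains all modular lattices and all semidistributive lattices. It is closed under subdirect products and under doubling intervals.
\end{proposition}
\begin{proof}
Every edge of a modular lattice is modular by (F2). For an edge $[a,b]$ of a semidistributive lattice, choose $j$ minimal with $j\vee a=b$ and $m$ maximal with $m\wedge b=a$. Then $j$ is join-irreducible, $m$ is meet-irreducible, and $[j_\da,j]\nearrow[a,b]\nearrow[m,m^\ua]$. Moreover, $m$ is maximal and $j$ is minimal in the respective sets in \eqref{eq:jm}, so semidistributivity gives \eqref{eq:jm}.

Next, let $\pi\colon L\to L'$ be a surjective homomorphism, and let $E=[a,b]$ be an edge of $L$. If $\pi(E)$ is a modular edge, then so is $E$. Suppose $\pi(E)$ is a semidistributive edge, witnessed by $j'$ and $m'$. Let $j$ be the least preimage of $j'$, and let $m$ be the greatest preimage of $m'$. Then $j\leq u$ if and only if $j'\leq\pi(u)$, and $u\leq m$ if and only if $\pi(u)\leq m'$. Hence, $j\not\leq m$, while every $u<j$ satisfies $u\leq m$. It follows that $j$ is join-irreducible with $j_\da=j\wedge m$. If $z\wedge j=j_\da$, then $\pi(z)\wedge j'=j'_\da$, so $z\leq m$. With the dual statements, this proves \eqref{eq:jm}. Since $j\vee a=b$ and $b\wedge m=a$, we also have $[j_\da,j]\nearrow E\nearrow[m,m^\ua]$. Thus, $E$ is semidistributive.

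Each edge of a subdirect product maps to an edge of some factor, so subdirect products of tame lattices are tame.

Finally, let $I=[u,v]$ be an interval of a tame lattice $L$. The projection $L[I]\to L$ collapses only the edges $[(w,0),(w,1)]$. These are semidistributive, with $j=(u,1)$ and $m=(v,0)$, and the other edges are covered by the argument above. If \eqref{eq:B} fails in $L[I]$, then because it holds in $L$, we must have $a\wedge b=a\wedge z=(w,0)$ and $a\wedge(b\vee z)=(w,1)$ for some $w\in I$. Then $j\leq a$, so $b\wedge j=z\wedge j=j_\da$. Hence, $b\vee z\leq m$, contradicting $j\leq b\vee z$. The law \eqref{eq:Bd} follows dually.
\end{proof}

\begin{lemma}\label{lem:edge}
Under the hypothesis of \cref{thm:tame}, every cell that is projective to an edge is an edge.
\end{lemma}
\begin{proof}
Suppose a cell $[c,d]$ is projective to an edge $E$ but is not an edge. Then $c\neq d$, so $[c,d]$ has at least two atoms and at least two coatoms. Let $p$ and $p'$ be distinct atoms.

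First assume $L$ has breadth at most $2$. If $[c,d]\nearrow[z,z\vee d]$ with $z\neq c$, then $z\not\leq p\vee p'$, and \eqref{eq:B} gives $p\not\leq p'\vee z$ and $p'\not\leq p\vee z$. This is impossible. Together with the dual argument, this shows that $[c,d]$ is projective only to itself, a contradiction.

Now assume $L$ is tame. We prove two claims, which apply equally to $p'$.

\smallskip
\emph{Claim 1. If $[c,p]$ is semidistributive, witnessed by $j$ and $m$, then $[j_\da,j]\nearrow E\nearrow[m,m^\ua]$.}

Let $\mathcal U$ be the set of intervals $[s,t]$ with $s\in[j_\da,m]$ and $t\in[j,m^\ua]$. If $[s,t]\in\mathcal U$ and $[s,t]\nearrow[z,z\vee t]$, then $z\wedge j=z\wedge t\wedge j=j_\da$, so $[z,z\vee t]\in\mathcal U$ by \eqref{eq:jm}. By duality, $\mathcal U$ is closed under projectivity. We have $[c,p]\in\mathcal U$. Every atom $a\neq p$ of $[c,d]$ satisfies $a\wedge j=a\wedge p\wedge j=j_\da$, so $a\leq m$. Hence, $[c,d]\in\mathcal U$, and therefore $E\in\mathcal U$. Since $E$ is an edge, the claim follows.

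\smallskip
\emph{Claim 2. If $[c,p]$ is modular, witnessed by $\pi\colon L\to L'$, then $\pi(E)$ is projective to $\pi([c,p])$.}

Let $\mathcal E$ be the projectivity class of $\pi([c,p])$; it consists of edges. This time, let $\mathcal U$ be the set of intervals $[s,t]$ of $L'$ that have complementary elements $u,v$ with $[s,u]\in\mathcal E$. This definition is self-dual because $[s,u]\nearrow[v,t]$. Suppose $[s,t]\in\mathcal U$ and $[s,t]\nearrow[z,z\vee t]$. Then $[s,u]\nearrow[z,z\vee u]$, so $[z,z\vee u]$ is an edge in $\mathcal E$. Since $L'$ is bibalanced and $u\wedge v=(u\vee v)\wedge z$, we have $u\not\leq z\vee v$. Hence, $z\vee u$ and $z\vee v$ are complementary in $[z,z\vee t]$. By duality, $\mathcal U$ is closed under projectivity. The atom $p$ has a complement in $[c,d]$, so $\pi([c,d])\in\mathcal U$, and therefore $\pi(E)\in\mathcal U$. As $\pi(E)$ has at most two elements, it belongs to $\mathcal E$.

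\smallskip
Suppose $[c,p]$ is modular, witnessed by $\pi$. By Claim~2, both $\pi(E)$ and $\pi([c,d])$ are edges. Thus, $\pi(p)=\pi(d)$, and $\pi(p')=\pi(p'\wedge p)=\pi(c)$. In other words, $\ker\pi$ collapses $[c,p']$ but not $E$. If $[c,p']$ is semidistributive, this contradicts Claim~1, which makes $E$ projective to $[c,p']$. If $[c,p']$ is modular, witnessed by $\pi'$, then Claim~2 shows that $E$ is collapsed by $\ker\pi\vee\ker\pi'$ but not by $\ker\pi'$. This contradicts (F4).

By symmetry, $[c,p]$ and $[c,p']$ must both be semidistributive, say with witnesses $(j,m)$ and $(j',m')$. Claim~1 gives $[j'_\da,j']\nearrow E\nearrow[m,m^\ua]$, so $j\leq j'$ by \eqref{eq:jm}. Likewise, $j'\leq j$. But then $p=c\vee j=p'$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of \cref{thm:tame}]
Let $f(s,t)$ be $1$ if $[s,t]$ is projective to an edge, and $0$ otherwise. For $y\leq z$ and $w\leq x$, let
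\[A_{y,z}=-\sum_{t\geq z}f(y,t)\mu(z,t)\qquad\text{and}\qquad B_{w,x}=-\sum_{s\leq w}f(s,x)\mu(s,w),\]
and let all other entries be $0$. These matrices are upper-triangular. When $L$ is modular, they are the matrices used in \cite{Defant}. M\"obius inversion gives
\[(AW)_{y,x}=\sum_{z\geq x\vee y}A_{y,z}=-f(y,x\vee y)\quad\text{and}\quad(WB)_{y,x}=\sum_{w\leq x\wedge y}B_{w,x}=-f(x\wedge y,x).\]
Since $[x\wedge y,x]\nearrow[y,x\vee y]$, we have $AW=WB$. By (F1), an interval with nonzero M\"obius value is a cell. Thus, \cref{lem:edge} implies that only edges contribute to the diagonal entries, so $A_{y,y}=|\Cov^\ua(y)|$ and $B_{x,x}=|\Cov^\da(x)|$. Now apply \cref{lem:conjugate}.
\end{proof}

\subsection{A Counterexample}
It is natural to hope that \cref{thm:tame} holds for all bibalanced lattices. It does not, so the Cartan matrix cannot take the place of $\Lambda$ in \cref{thm:main}.

\begin{theorem}\label{thm:counter}
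There is a bibalanced lattice with $44$ elements and a linear extension $\sigma$ such that $\Ech_\sigma$ sends an element with one lower cover to an element with two upper covers.
\end{theorem}
\begin{proof}
Let $M_3$ be the modular lattice with bottom $0$, atoms $1,2,3$, and top $\ts$. Writing triples as words, let
\[R=\{suv\in M_3^3:s\leq u\text{ and }s\leq v\}.\]
This is a modular lattice with $38$ elements. Form a lattice $R'$ by adding a new minimum $\hat0$ and an element $j$ with $\hat0\lessdot j\lessdot111$. Let $T=\{m,m_1,m_2,\hat1\}$ be a Boolean lattice with bottom $m$ and top $\hat1$, and let $L=R'\sqcup T$. Define $\rho\colon L\to R'$ to be the identity on $R'$ and to satisfy
\[\rho(m)=111,\qquad\rho(m_1)=1\ts1,\qquad\rho(m_2)=11\ts,\qquad\rho(\hat1)=\ts\ts\ts.\]
Order $L$ by declaring $w\in R'$ to be below $w'\in T$ exactly when $w\leq\rho(w')$. Since $\rho$ preserves meets on $T$, the poset $L$ is a lattice with sublattice $R'$, and $\rho$ preserves all meets. The only element of $R$ above $111$ that is not in $\rho(T)$ is $1\ts\ts$. Hence, $\rho(w\vee w')=\rho(w)\vee\rho(w')$ unless one of $w,w'$ is in $T$ and $\rho(w)\vee\rho(w')=1\ts\ts$.

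We first verify \eqref{eq:B}. Suppose $a\wedge b=(a\vee b)\wedge z=c$. The conclusion is trivial unless $a,b,z>c$. In that case, $c$ has at least three upper covers, so $c\in R$, and at most one of $a,b,z$ is in $T$. The elements $\rho(a),\rho(b),\rho(z)$ of $R$ also satisfy the hypothesis of \eqref{eq:B}, so $\rho(a)\wedge(\rho(b)\vee\rho(z))=c$. Since $a\wedge(b\vee z)\in R$, we are done unless one of $b,z$ is in $T$ and $\rho(b)\vee\rho(z)=1\ts\ts$. In this exceptional case, $a=suv\in R$, and $c=(s\wedge1)uv$ lies below $1\ts1$ or $11\ts$. Then $u\leq1$ or $v\leq1$, so $s\leq1$. This gives $a=c$, a contradiction.

Next, we verify \eqref{eq:Bd}. Suppose $a\vee b=(a\wedge b)\vee z=d$ with $a,b,z<d$. Then $a,b,z$ are pairwise incomparable, and $d$ has at least three lower covers, so $d\in R$ or $d=\hat1$.

Assume $d\in R$. If $j\in\{a,b\}$, then $a\wedge b=\hat0$, which forces $z=d$. If $z=j$, then $(a\wedge b)\vee111=d$, so $[a\wedge b,d]$ is isomorphic to an interval of $R$ with top $111$. Since $111$ is join-irreducible in $R$, this contradicts $a\vee b=d$. Hence, $a,b,z\in R$, where \eqref{eq:Bd} holds.

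Assume $d=\hat1$. Each of $a,b,z$ lies below exactly one of the coatoms $m_1,m_2,\ts\ts\ts$, and no two lie below the same one. Thus, $\{a,b,z\}=\{m_1,m_2,w\}$, where $w=suv\in R$ has $u\not\leq1$ and $v\not\leq1$. We have $w\vee(m_1\wedge m_2)=\hat1$. Also, $m_1\wedge w=(s\wedge1)u(v\wedge1)\not\leq m_2$, and similarly $m_2\wedge w\not\leq m_1$. So the join of any one of $a,b,z$ with the meet of the other two is $\hat1$. This completes the proof that $L$ is bibalanced.

Now consider the lower set $X$ and the upper set $Y$ given by
\[X=\{\hat0,000,j,010,001,020,002,022,222\},\qquad Y=T\cup\{333,3\ts3,33\ts,3\ts\ts,\ts\ts\ts\}.\]
They are disjoint, so there is a linear extension $\sigma$ that lists $X$ first, ending with $222$, and lists $Y$ last, starting with $m$. In the submatrix of $W$ with rows $Y$ and columns $X$, row $\hat1$ repeats row $\ts\ts\ts$, and column $\hat0$ repeats column $000$. Omitting these repetitions leaves
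\[
\begin{array}{c|cccccccc}
&000&j&010&001&020&002&022&222\\\hline
m&1&1&1&1&0&0&0&0\\
m_1&1&1&1&1&1&0&0&0\\
m_2&1&1&1&1&0&1&0&0\\
333&1&0&0&0&0&0&0&0\\
3\ts3&1&0&1&0&1&0&0&0\\
33\ts&1&0&0&1&0&1&0&0\\
3\ts\ts&1&0&1&1&1&1&1&0\\
\ts\ts\ts&1&1&1&1&1&1&1&1
\end{array}
\]
The common kernel of the last seven rows is spanned by $(0,-1,1,1,-1,-1,0,1)$. This vector has nonzero last coordinate, and its product with row $m$ is $1$. Hence, the matrix has rank $8$, and the rank drops to $7$ if we delete row $m$, column $222$, or both. Multiplication by invertible upper-triangular matrices preserves the ranks of lower-left submatrices, so $\Ech_\sigma(222)=m$. The only lower cover of $222$ is $022$, whereas $m$ is covered by $m_1$ and $m_2$.
\end{proof}

\cref{cor:optimal} identifies the largest sublattice-closed class that satisfies Dilworth's theorem, and \cref{thm:main} extends Defant's bijection to all of it. For echelonmotion itself, our result is exact only in breadth at most $2$. In general, the largest sublattice-closed class on which every $\Ech_\sigma$ is a Dilworth bijection is properly contained in the class of bibalanced lattices, and we do not have a description of it.

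\begin{thebibliography}{99}
\bibitem{Barnard} E. Barnard, The canonical join complex. \emph{Electron. J. Combin.} \textbf{26} (2019), P1.24.
\bibitem{Day} A. Day, A simple solution to the word problem for lattices. \emph{Canad. Math. Bull.} \textbf{13} (1970), 253--254.
\bibitem{Defant} C. Defant, Short proofs in algebraic and enumerative combinatorics. arXiv:2605.19979.
\bibitem{DJ} C. Defant, Y. Jiang, R. Marczinzik, A. Segovia, D. E Speyer, H. Thomas, and N. Williams, Rowmotion and echelonmotion. arXiv:2507.18230.
\bibitem{DW} C. Defant and N. Williams, Semidistrim lattices. \emph{Forum Math. Sigma} \textbf{11} (2023).
\bibitem{Dilworth} R. P. Dilworth, Proof of a conjecture on finite modular lattices. \emph{Ann. of Math.} \textbf{60} (1954), 359--364.
\bibitem{GR} B. Ganter and I. Rival, Dilworth's covering theorem for modular lattices: a simple proof. \emph{Algebra Universalis} \textbf{3} (1973), 348--350.
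\bibitem{Gratzer} G. Gr\"atzer, \emph{Lattice Theory: Foundation}. Birkh\"auser, 2011.
\bibitem{KMT} V. Kl\'asz, R. Marczinzik, and H. Thomas, Auslander regular algebras and Coxeter matrices. Preprint, 2025.
\bibitem{Kung} J. P. S. Kung, Matchings and Radon transforms in lattices II. Concordant sets. \emph{Math. Proc. Cambridge Philos. Soc.} \textbf{101} (1987), 221--231.
\bibitem{Reuter} K. Reuter, Counting formulas for glued lattices. \emph{Order} \textbf{1} (1985), 265--276.
\bibitem{Santocanale} L. Santocanale, Derived semidistributive lattices. arXiv:0708.1695.
\bibitem{Stanley} R. P. Stanley, \emph{Enumerative Combinatorics, Volume 1}, second edition. Cambridge University Press, 2012.
\bibitem{Stocka} A. Stocka, On generalization of modular lattices. \emph{Bull. Sect. Logic} \textbf{54} (2025), 447--469.
\bibitem{Zolotarev} A. P. Zolotarev, On balanced lattices and Goldie dimension of balanced lattices. \emph{Siberian Math. J.} \textbf{35} (1994), 539--546.
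\end{thebibliography}

\end{document}
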